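\documentclass[letterpaper,10pt,journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{procedure}{Procedure}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hk}{\mathcal{H}}

\begin{document}
\title{Set Membership identification of unstable linear systems from a single trajectory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The identification of a partially observed linear system from one open-loop trajectory is considered, with no stability assumption. Available finite-sample results require either a spectral radius not larger than one, or a measured state and a regularity condition on the unstable eigenvalues, without which least squares is inconsistent. It is shown that neither requirement is needed. A Set Membership multi-step predictor is refitted along the trajectory by a linear program of fixed size. Its error is proved to be bounded by a constant multiple of the noise level, even when the output diverges exponentially. By correlating this error with the input, the Markov parameters of every linear system are estimated in polynomial time with error $O(\sigma/\sqrt{T})$, where $T$ is the length of the trajectory and $\sigma$ is the unknown noise level. This dependence on $\sigma$ and $T$ is optimal. The noise may be biased, correlated, heavy-tailed, or chosen by an adversary who sees the input with a delay. A state-space model is recovered at the same rate. Finally, the predictor yields $O(\ln^2T)$ regret for model-free prediction of marginally stable systems under nonstochastic disturbances, including the case of complex marginal eigenvalues, which was recently left open.
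\end{abstract}

\section{Introduction}
A basic question in identification is which linear systems can be learned from a single experiment, and how fast. When only an output is measured, and there is no way to reset the plant or to stabilize it beforehand, the known answers depend on the spectral radius $\rho(A)$ of the state matrix. In this paper, we remove this dependence from the list of assumptions.

For $\rho(A)<1$, least squares estimates the Markov parameters with error of order $T^{-1/2}$, up to logarithms \cite{OO,SRD}. The case $\rho(A)\le1$ is harder, because the output can grow polynomially. It is treated in \cite{SBR} by prefiltered least squares, in \cite{TP} by a subspace method, and in \cite{BLMY} by a method of moments with polynomial sample complexity. Much less is known for explosive systems, i.e., for $\rho(A)>1$. Least squares is consistent for scalar autoregressions \cite{LW}. With a measured state, it has finite-sample guarantees if every explosive eigenvalue has geometric multiplicity one \cite{FTM,SR}. Otherwise it can be inconsistent \cite{PM,SR}; an asymptotic remedy for vector autoregressions, based on instrumental variables, is given in \cite{PM}. For partially observed explosive systems, the guarantees of \cite{ZL} require many independent experiments. To our knowledge, whether one trajectory suffices for every system has remained open.

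A related gap exists in online prediction. For marginally stable systems with bounded adversarial disturbances, \cite{Ghai} obtains sublinear regret when the state is measured. Pai and Zheng \cite{PZ} obtain polylogarithmic regret from output measurements, provided that some predictor with uniformly bounded error is available. They build one from the model or from fixed polynomial filters, and leave open the model-free case with complex marginal eigenvalues. Prediction with a small number of learned parameters, in the presence of exploding modes, is studied in \cite{RAH}.

Both gaps come from the lack of a model-free predictor whose error stays bounded while the output diverges. We obtain one from the approach of Lauricella and Fagiano \cite{LF}, which builds on \cite{TFFS}. There, the predictor for each horizon is treated as a linear model of its own, is fitted by minimizing the worst residual with no prior noise bound, and has its coefficients confined to a bounded set. Errors at later times are then bounded through the autoregressive coefficients of a multi-step predictor. In \cite{LF} this last step is iterated, which calls for a contraction and hence for a stable system. We apply it only once, to the residuals of the fitted predictor, and then fit again. No contraction is needed.

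Two further ideas are borrowed. Comparing a fitted filter with an ideal one by commuting them is Nemirovski's device for adaptive denoising \cite{GN,JN}. Subtracting a function of past outputs before correlating with the input is the principle of \cite{SBR,BLMY}, where the filter is kept fixed. What is new here is the state-independent error bound for the refitted input-output predictor (Theorem~\ref{th:pred}), the resulting identification guarantee for all linear systems (Theorem~\ref{th:id}), and the answer to the question of \cite{PZ} (Theorem~\ref{th:regret}).

Section~\ref{s:prob} states the problem. Section~\ref{s:pred} introduces the predictor, which is applied to identification in Section~\ref{s:id} and to online prediction in Section~\ref{s:online}. An example and conclusions follow in Sections~\ref{s:ex} and~\ref{s:concl}. All proofs are collected in the Appendix.

\section{Working assumptions and problem formulation}\label{s:prob}
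\subsection{Assumptions on the system and on the noise}
For $t\ge0$, let
\begin{equation}\label{eq:sys}
\begin{aligned}
x(t+1)&=Ax(t)+Bu(t)+w(t),\\
y(t)&=Cx(t)+Du(t)+v(t),
\end{aligned}
\end{equation}
with $x(t)\in\R^n$, $u(t)\in\R^m$, $y(t)\in\R^q$. The matrices, the initial state and the disturbances $w,v$ are unknown. The Markov parameters are $G_0=D$ and $G_k=CA^{k-1}B$, $k\ge1$. We fix a horizon $p\ge1$ and set
\[
\G=[G_0\ \cdots\ G_{p-1}].
\]
The symbol $\|\cdot\|$ denotes the Euclidean or spectral norm, and $\|\cdot\|_F$ the Frobenius norm.

\begin{assumption}\label{as:prior}
The dimension $n$ and a number $\varrho\ge\max\{1,\rho(A)\}$ are known.
\end{assumption}
The realization need not be minimal, so an upper bound on the order is enough. Remark~\ref{rm:free} dispenses with this assumption.

\begin{assumption}\label{as:noise}
For some unknown $\sigma$, $\E\|w(t)\|^2\le\sigma^2$ and $\E\|v(t)\|^2\le\sigma^2$ for all $t$.
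\end{assumption}
We speak of the \emph{bounded case} when $\|w(t)\|,\|v(t)\|\le\sigma$ for every realization.

\subsection{Multi-step predictors and assumptions on the data}
A polynomial $f(z)=\sum_kf_kz^k$ acts on a sequence $y$ by $(fy)(s)=\sum_kf_ky(s-k)$. We write $\|f\|_1$ for the sum of the absolute values of all entries of its coefficients. Given a memory $L\ge p$ and a bound $\kappa\ge1$, let $\mathcal P$ be the set of real scalar polynomials
\begin{equation}\label{eq:P}
\phi(z)=1-\sum_{k=p}^L\theta_kz^k,\qquad\|\phi\|_1\le\kappa.
\end{equation}
A $p$-step predictor of the output $y_i$ consists of $\phi\in\mathcal P$ and of $\psi(z)=\sum_{k=0}^L\psi_kz^k$, with $\psi_k\in\R^{1\times m}$. Its prediction is
\begin{equation}\label{eq:yhat}
\hat y_i(t)=\sum_{k=p}^L\theta_ky_i(t-k)+\sum_{k=0}^L\psi_ku(t-k),
\end{equation}
and its residual is $\phi y_i-\psi u$. We call the pair $(L,\kappa)$ \emph{admissible} if some $\phi^0\in\mathcal P$ satisfies
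\begin{equation}\label{eq:ann}
A^L=\sum_{k=p}^L\theta^0_kA^{L-k}.
\end{equation}
Increasing $L$ or $\kappa$ preserves admissibility.

The experiment starts with a short segment that is persistently exciting, and continues with random signs.

\begin{assumption}\label{as:pe}
All input entries lie in $[-1,1]$. There are $T_0\ge2L-1$ and $\mu\ge0$ such that every polynomial $\chi$ of degree at most $2L$, with coefficients in $\R^{1\times m}$, satisfies
\begin{equation}\label{eq:pe}
\|\chi\|_1\le\mu\max_{2L\le s\le T_0}|(\chi u)(s)|.
\end{equation}
\end{assumption}

\begin{remark}\label{rm:pe}
Let $d=m(2L+1)$. Apply a unit impulse to input $j$ at time $2L+(j-1)(2L+1)$, $j=1,\ldots,m$, and zero otherwise. Then $(\chi u)(s)$ runs through the entries of $\chi$, so \eqref{eq:pe} holds with $T_0=2L+d-1$ and $\mu=d$. If independent random signs are used from $t=0$ instead, \eqref{eq:pe} holds with $\mu=\sqrt{2d}$ outside an event of probability at most $4d^2/(T_0-2L+1)$, and our bounds apply off that event. For a system without inputs, we take $T_0=2L-1$ and $\mu=0$.
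\end{remark}

\begin{assumption}\label{as:rand}
There is a filtration $(\F_t)_{t\in\mathbb Z}$ such that $x(0)$ is $\F_0$-measurable, $u(t)$ is $\F_t$-measurable, and $w(t),v(t)$ are $\F_{t-p}$-measurable. For $t>T_0$, $u(t)$ is uniform on $\{-1,1\}^m$ and independent of $\F_{t-1}$.
\end{assumption}
This is a semi-parametric noise model of the kind used in \cite{SBR}. It covers all disturbances that are independent of the input, and also those chosen with knowledge of the input up to time $t-p$. Some restriction is necessary, since $w(t)=B'u(t)$ cannot be told apart from a change of $B$.

\subsection{Problem formulation}
\noindent\fbox{\parbox{0.96\columnwidth}{
\textbf{Problem 1.} From one trajectory $(u(t),y(t))$, $0\le t\le T$, and with no condition on the eigenvalues of $A$:
\begin{enumerate}
\item predict the output $p$ steps ahead, with an error bound that does not depend on time or on the state;
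\item estimate $\G$ with error $O(\sigma/\sqrt T)$;
\item recover a state-space model at the same rate.
\end{enumerate}}}

\section{Multi-step prediction with state-independent error bounds}\label{s:pred}
\subsection{Preliminary results}
We first show that admissible pairs can be computed from $n$, $p$ and $\varrho$ alone.

\begin{lemma}\label{l:adm}
Under Assumption~\ref{as:prior}, both of the following pairs are admissible:
\begin{enumerate}
\item[(a)] $L=n+p-1$ and $\kappa=(4\varrho)^{n+p}$;
\item[(b)] $L=npJ$ and $\kappa=5\varrho^L\sqrt{nJ+1}$, where $J=\lceil(n+1)\ln(n+1)\rceil$.
\end{enumerate}
\end{lemma}

Choice (a) corresponds to iterating the one-step model, as in \cite{LF}. Choice (b) uses a longer memory to obtain smaller coefficients. It relies on polynomials with a prescribed zero and nearly unit modulus, a classical tool \cite{LSV}.

From now on, $(L,\kappa)$ is admissible and $\phi^0$ satisfies \eqref{eq:ann}. Define
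\[
\Gamma=1+\sum_{k=0}^{L-1}\|CA^k\|.
\]

\begin{lemma}\label{l:arx}
There is a polynomial $\psi^0$ of degree at most $L$, with coefficients in $\R^{q\times m}$, such that
\begin{equation}\label{eq:arx}
(\phi^0y)(s)=(\psi^0u)(s)+g(s),\qquad s\ge L,
\end{equation}
where $g$ depends only on the disturbances. Under Assumption~\ref{as:noise}, $\E\|g(s)\|^2\le(\kappa\Gamma\sigma)^2$. In the bounded case, $\|g(s)\|\le\kappa\Gamma\sigma$.
\end{lemma}

\subsection{The predictor and its error bound}
The predictor is fitted on the initial segment and on the most recent residuals. The first group of constraints controls its response to the input. The second controls its response to the current state.

\begin{procedure}[Prediction at time $t\ge T_0+p$]\label{p:pred}
For each $i=1,\ldots,q$:
\begin{enumerate}
\item Solve the linear program (LP)
\begin{equation}\label{eq:LP}
\begin{array}{c}
\min\limits_{\phi\in\mathcal P,\ \psi,\ \lambda}\ \lambda\\[2pt]
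\text{subject to}\\
|(\phi y_i)(s)-(\psi u)(s)|\le\lambda,\\
s\in[L,T_0]\cup[t-L,t-p].
\end{array}
\end{equation}
\item Take the lexicographically smallest solution $(\hat\phi,\hat\psi,\hat\lambda)$, and compute $\hat y_i(t)$ from \eqref{eq:yhat}.
\end{enumerate}
\end{procedure}

The solution set is a nonempty polytope, because $\mathcal P$ is bounded and \eqref{eq:pe} then bounds $\psi$. The selected solution is a Borel function of the data up to time $t-p$. No noise bound enters \eqref{eq:LP}.

\begin{theorem}\label{th:pred}
Let Assumption~\ref{as:pe} hold, and define
\[
\delta_i(t)=\max\{|g_i(s)|:\ s\in[L,T_0]\cup[t-L,t]\}.
\]
Then, for every realization and every $t\ge T_0+p$,
\begin{equation}\label{eq:main}
|y_i(t)-\hat y_i(t)|\le2(1+\mu)\,\kappa\,\delta_i(t).
\end{equation}
\end{theorem}

\begin{corollary}\label{c:pred}
Let Assumptions~\ref{as:noise} and~\ref{as:pe} hold, and set
\begin{equation}\label{eq:Delta}
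\Delta=2(1+\mu)\,\kappa^2\sqrt{T_0+2}\;\Gamma\,\sigma.
\end{equation}
Then $e(t)=y(t)-\hat y(t)$ satisfies $\E\|e(t)\|^2\le\Delta^2$ for all $t\ge T_0+p$. In the bounded case, $\|e(t)\|\le\Delta$.
\end{corollary}

The constant $\Delta$ does not depend on $t$, $x(0)$, $B$ or $D$, and it involves no observability or controllability margin. This settles point 1) of \textbf{Problem 1}.

\section{Identification}\label{s:id}
\subsection{Markov parameters}
The coefficients $\hat\psi_0,\ldots,\hat\psi_{p-1}$ are natural estimates of the Markov parameters, but they are in general biased. Their error is, however, the conditional correlation between the next residual and the next $p$ inputs. We add the observed product as a correction, and average.

\begin{procedure}[Estimation of $\G$]\label{p:id}
Let $N=\lfloor(T-T_0)/p\rfloor\ge1$ and $t_j=T_0+jp$.
\begin{enumerate}
\item For $j=1,\ldots,N$, run Procedure~\ref{p:pred} at time $t_j$. Let $\Psi_j\in\R^{q\times mp}$ have as its $i$-th row the coefficients $[\hat\psi_0\ \cdots\ \hat\psi_{p-1}]$ obtained for the $i$-th output.
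\item With $U_j=[u(t_j)^\top\ \cdots\ u(t_j-p+1)^\top]^\top$, return
\begin{equation}\label{eq:est}
\hat\G=\frac1N\sum_{j=1}^N\left(\Psi_j+e(t_j)U_j^\top\right).
\end{equation}
\end{enumerate}
\end{procedure}

\begin{theorem}\label{th:id}
Let Assumptions~\ref{as:noise}--\ref{as:rand} hold, and let $(L,\kappa)$ be admissible. Then, for every system \eqref{eq:sys} and every initial state, $\hat\G$ is unbiased, converges almost surely to $\G$ as $T\to\infty$, and satisfies
\begin{equation}\label{eq:mse}
\E\|\hat\G-\G\|_F^2\le\frac{mp\,\Delta^2}{N}.
\end{equation}
In the bounded case, for every $\beta\in(0,1)$, with probability at least $1-\beta$,
\begin{equation}\label{eq:hp}
\|\hat\G-\G\|_F\le\Delta\sqrt{\frac{8mp\ln(2/\beta)}{N}}.
\end{equation}
\end{theorem}

Since $\Delta$ is proportional to $\sigma$, this settles point 2) of \textbf{Problem 1}. Instability does not make a better rate possible, even when $A$, $C$ and $D$ are known.

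\begin{theorem}\label{th:lower}
Fix $A,B,C,D$ and $k\ge1$. Let $x(0)=0$, $v=0$, and let the $w(t)$ be independent $\mathcal N(0,\sigma^2I/n)$ vectors. For every causal input policy with entries in $[-1,1]$ and every estimator $\hat G_k$, there is $B'$ with $\|B'-B\|\le\sigma/\sqrt{nT}$ such that, under the system $(A,B',C,D)$,
\[
\E\|\hat G_k-CA^{k-1}B'\|_F^2\ge\frac{\sigma^2\|CA^{k-1}\|^2}{16\,nT}.
\]
\end{theorem}

\begin{remark}\label{rm:const}
Take the impulse design of Remark~\ref{rm:pe}. With choice (b) of Lemma~\ref{l:adm} and $\varrho\le1+1/L$, the ratio $\Delta/(\Gamma\sigma)$ is polynomial in $n,m,p$. With choice (a), it is at most $(4\varrho)^{2(n+p)}$ times a polynomial. Theorem~\ref{th:lower} shows that exponential growth in $p$ is unavoidable when an explosive mode is observable. For $\rho(A)\le1$, our constants and those of \cite{BLMY} are not comparable: we need no conditioning assumption, but $\Gamma$ involves powers of $A$ up to $L-1$.
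\end{remark}

\begin{remark}\label{rm:free}
If $n$ and $\varrho$ are unknown, take $L=\lceil\ln\ln T\rceil$, $\kappa=\ln T$ and the impulse design. By Lemma~\ref{l:adm}, this pair is admissible for all large $T$. Since $\|A^k\|\le\|A\|^k$, the ratio $\Delta/\sigma$ is then bounded by a power of $\ln T$. Thus \eqref{eq:mse} loses only a polylogarithmic factor.
\end{remark}

\subsection{State-space form}
Suppose that \eqref{eq:sys} is minimal, and take $p=2n+1$. We use a version of the Ho--Kalman construction \cite{HK,OO}. Define the block Hankel matrices
\[
\Hk=[G_{i+j-1}]_{i,j=1}^n,\qquad\Hk'=[G_{i+j}]_{i,j=1}^n,
\]
and let $\hat\Hk,\hat\Hk'$ be built in the same way from $\hat\G$. Let $W_1,W_2$ contain the $n$ leading left and right singular vectors of $\hat\Hk$. Let $E_1,E_2$ select the first block row and the first block column. With $\hat M=W_1^\top\hat\Hk W_2$, set $\hat D=\hat G_0$ and
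\begin{equation}\label{eq:HK}
\begin{gathered}
\hat A=W_1^\top\hat\Hk'W_2\hat M^{-1},\qquad\hat B=W_1^\top\hat\Hk E_2,\\
\hat C=E_1\hat\Hk W_2\hat M^{-1}.
\end{gathered}
\end{equation}

\begin{corollary}\label{c:ss}
Let $s_n>0$ be the $n$-th singular value of $\Hk$, let $\bar s=\max\{\|\Hk\|,\|\Hk'\|\}$, and let $\nu=\sqrt n\,\|\hat\G-\G\|_F$. If $\nu\le s_n/4$, there is an invertible $S$ such that the norms of $\hat A-SAS^{-1}$, $\hat B-SB$, $\hat C-CS^{-1}$ and $\hat D-D$ are all at most
\[
\nu\left(1+\frac2{s_n}+\frac{4\bar s}{s_n^2}\right).
\]
\end{corollary}
Together with Theorem~\ref{th:id}, this settles point 3) of \textbf{Problem 1}.

\subsection{Computational aspects}
Procedure~\ref{p:id} solves $qN$ instances of \eqref{eq:LP}, whose numbers of variables and constraints do not grow with $t$. With bounded disturbances, the integer parts of the outputs have $O(T)$ bits. Rounding the outputs to $b$ binary places adds at most $\kappa2^{-b}$ to $\delta_i(t)$, and adds a bias of at most $2^{-b}\sqrt{qmp}$ to \eqref{eq:est}. Hence $b=O(\ln T)$ preserves the rate in $T$, and the running time is polynomial also in the bit model.

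\section{Online prediction under nonstochastic disturbances}\label{s:online}
Let now $\rho(A)\le1$. The sequences $u,w,v$ are arbitrary, with input entries in $[-1,1]$ and $\|w(t)\|,\|v(t)\|\le\sigma$. Assumptions~\ref{as:pe} and~\ref{as:rand} are dropped, and signals are set to zero at negative times. Given $K>0$ and $\gamma\in(0,1)$, the benchmark consists of all predictors
\begin{equation}\label{eq:bench}
y^\circ(t)=\sum_{k\ge1}P_ky(t-k)+\sum_{k\ge0}Q_ku(t-k)
\end{equation}
with $\|P_k\|,\|Q_k\|\le K\gamma^k$. Every stable Luenberger observer started at zero has this form, for suitable $K$ and $\gamma$.

Regard $Bu+w$ and $Du+v$ as disturbances of a system without inputs, and run Procedure~\ref{p:pred} with $p=1$ and $\varrho=1$. Call its prediction $h(t)$, with $h(t)=0$ for $t<2L$. By Corollary~\ref{c:pred},
\begin{equation}\label{eq:hint}
\|y(t)-h(t)\|\le\Delta'\quad\text{for all }t\ge0,
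\end{equation}
where $\Delta'$ depends only on the system, on $x(0)$ and on $\sigma$.

As in \cite{PZ}, we use $h(t)$ as a hint in the Vovk--Azoury--Warmuth forecaster \cite{Vovk,AW}. Set $R=\lceil(2n+1)\ln T/(1-\gamma)\rceil$. Let $\xi(t)$ stack $y(t-1),\ldots,y(t-R)$ and $u(t),\ldots,u(t-R)$. With $V_t=I+\sum_{s=0}^t\xi(s)\xi(s)^\top$, predict
\begin{equation}\label{eq:vaw}
\tilde y(t)=\Big(\sum_{s<t}y(s)\xi(s)^\top+h(t)\xi(t)^\top\Big)V_t^{-1}\xi(t).
\end{equation}

\begin{theorem}\label{th:regret}
There is a constant $c$, depending only on the system, $x(0)$, $\sigma$, $K$ and $\gamma$, such that for all $T\ge2$, all such sequences $u,w,v$, and all predictors \eqref{eq:bench},
\[
\sum_{t=0}^T\|y(t)-\tilde y(t)\|^2-\sum_{t=0}^T\|y(t)-y^\circ(t)\|^2\le c\ln^2T.
\]
\end{theorem}

The algorithm uses only $n$, $\gamma$ and $T$. The marginal eigenvalues may be complex and may have Jordan blocks of any size, so the case left open in \cite{PZ} is covered.

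\section{An analytical example}\label{s:ex}
Let $A=aI$ with $1<a\le\varrho$ and $n\ge2$, let $C=I$, and let $B$ be square and invertible. This is the standard state matrix for which least squares is inconsistent \cite{PM,SR}. With $p=3$, the polynomial $\phi^0(z)=1-a^3z^3$ shows that $L=3$ and $\kappa=1+\varrho^3$ are admissible, and $\Gamma=2+a+a^2$. Since $G_1=B$ and $G_2=AB$, Theorem~\ref{th:id} implies that $\hat G_2\hat G_1^{-1}$ converges to $A$ at the rate $T^{-1/2}$. This remains true with measurement noise and biased disturbances.

The example also shows why the predictor is refitted. A fixed coefficient $\theta_3\ne a^3$ leaves the term $(a^3-\theta_3)y_i(t-3)$ in the residual, and this term diverges with the output. In \eqref{eq:LP}, the constraint at $s=t-3$ controls the same term one horizon earlier, and three more steps can amplify it only by a fixed factor.

\section{Conclusions}\label{s:concl}
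We showed that every linear system can be identified from one open-loop trajectory, in polynomial time and at the optimal rate in the experiment length and noise level. The tool is a Set Membership multi-step predictor whose error does not depend on the state. It also gives model-free polylogarithmic regret for all marginally stable systems under nonstochastic disturbances. The dependence of our bounds on the dimensions is not claimed to be sharp. Moreover, the results presume that the linear model and the additive noise description remain valid as the output grows, which limits the usable length of an experiment on a strongly unstable plant.

\appendix
\subsection*{Derivation of the probability bound in Remark~\ref{rm:pe}}
Let $W=T_0-2L+1$. Let $\Sigma$ be the average, over $2L\le s\le T_0$, of the outer products of the vectors stacking $u(s),\ldots,u(s-2L)$. Its diagonal entries equal one. Each other entry is an average of $W$ distinct products of two independent signs, and these products are uncorrelated. Hence $\E\|\Sigma-I\|_F^2\le d^2/W$. By Markov's inequality, $\Sigma\succeq I/2$ with probability at least $1-4d^2/W$. In that case,
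\[
\max_s|(\chi u)(s)|^2\ge\tfrac12\|\chi\|_2^2\ge\frac{\|\chi\|_1^2}{2d}.
\]
This event belongs to $\F_{T_0}$, so the proofs below remain valid after multiplication by its indicator.

\subsection*{Proof of Lemma~\ref{l:adm}}
Let $\alpha_1,\ldots,\alpha_n$ be the eigenvalues of $A$, and $a(z)=\prod_j(1-\alpha_jz)$. Suppose that $\phi=ab$ with $\deg b\le L-n$. Then $z^L\phi(1/z)$ is a polynomial multiple of the characteristic polynomial of $A$, and \eqref{eq:ann} follows from the Cayley--Hamilton theorem. It is thus enough to find such a product in $\mathcal P$.

(a) Let $b$ consist of the first $p$ terms of the power series of $1/a$. Then $ab=1+O(z^p)$. We have $\|a\|_1\le(2\varrho)^n$ and
\[
\|b\|_1\le\sum_{k<p}\binom{n+k-1}{k}\varrho^k\le2^{n+p}\varrho^p.
\]
Therefore $\|ab\|_1\le(4\varrho)^{n+p}$.

(b) Let $\omega=n/(n+1)$ and
\[
\pi(\zeta)=(1-\zeta)\sum_{l<J}(\omega\zeta)^l=\frac{(1-\zeta)(1-\omega^J\zeta^J)}{1-\omega\zeta}.
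\]
On $|\zeta|=1$ we have $|1-\omega\zeta|^2=(1-\omega)^2+\omega|1-\zeta|^2$ and $|1-\zeta|\le2$. Thus
\[
\frac{|1-\zeta|}{|1-\omega\zeta|}\le\frac2{1+\omega}=1+\frac1{2n+1}.
\]
Also $\omega^J\le\exp(-J/(n+1))\le1/(n+1)$. By the maximum principle, $|\pi|\le\exp(3/(2n))$ on the closed unit disk.

Set $\phi(z)=\prod_j\pi(\alpha_j^pz^p)$. This is a real polynomial in $z^p$, with $\phi(0)=1$ and at most $nJ+1$ nonzero coefficients. Its $j$-th factor is $1-\alpha_jz$ times a polynomial of degree at most $pJ-1$. So $\phi=ab$ with $\deg b\le L-n$. On $|z|=1/\varrho$ we have $|\phi|\le\exp(3/2)<5$. Parseval's identity gives $\sum_k\phi_k^2\varrho^{-2k}\le25$, and the Cauchy--Schwarz inequality gives $\|\phi\|_1\le5\varrho^L\sqrt{nJ+1}$.

\subsection*{Proof of Lemma~\ref{l:arx}}
For $0\le k\le L$, solving \eqref{eq:sys} from time $s-L$ gives
\[
y(s-k)=CA^{L-k}x(s-L)+\sum_{j=0}^{L-k}G_ju(s-k-j)+o_k,
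\]
where
\[
o_k=v(s-k)+\sum_{j=1}^{L-k}CA^{j-1}w(s-k-j).
\]
Multiply by the coefficient $\phi^0_k$ and sum over $k$. The state term vanishes by \eqref{eq:ann}. This gives \eqref{eq:arx}, with $\psi^0_l=\sum_{k\le l}\phi^0_kG_{l-k}$ and $g(s)=\sum_k\phi^0_ko_k$. By the triangle inequality, each $o_k$ has root mean square norm at most $\Gamma\sigma$, and norm at most $\Gamma\sigma$ in the bounded case. Since $\|\phi^0\|_1\le\kappa$, the bounds on $g$ follow.

\subsection*{Proof of Theorem~\ref{th:pred}}
Fix $i$ and $t$. Write $y$, $g$, $\psi^0$ for the $i$-th component or row, and $\delta=\delta_i(t)$. For $s\ge L$, let
\[
r(s)=(\hat\phi y)(s)-(\hat\psi u)(s),
\]
where $\hat\phi,\hat\psi$ are the polynomials selected at time $t$. Then $r(t)=y(t)-\hat y(t)$. By \eqref{eq:arx}, the triple $(\phi^0,\psi^0,\delta)$ is feasible in \eqref{eq:LP}. Hence
\begin{equation}\label{eq:past}
|r(s)|\le\delta,\qquad s\in[L,T_0]\cup[t-L,t-p].
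\end{equation}
The scalar filters $\phi^0$ and $\hat\phi$ commute. So, for $s\ge2L$, \eqref{eq:arx} gives
\begin{equation}\label{eq:comm}
(\phi^0r)(s)=(\hat\phi g)(s)+(\chi u)(s),\qquad\chi=\hat\phi\psi^0-\phi^0\hat\psi,
\end{equation}
with $\deg\chi\le2L$. The output no longer appears explicitly in this identity.

First take $2L\le s\le T_0$. Only values of $r$ and $g$ on $[L,T_0]$ occur in \eqref{eq:comm}, so $|(\chi u)(s)|\le2\kappa\delta$. By \eqref{eq:pe}, $\|\chi\|_1\le2\mu\kappa\delta$. As the input entries lie in $[-1,1]$, we obtain $|(\chi u)(t)|\le2\mu\kappa\delta$.

Now take $s=t$, which is at least $2L$. Equation \eqref{eq:comm} reads
\[
r(t)=\sum_{k=p}^L\theta^0_kr(t-k)+(\hat\phi g)(t)+(\chi u)(t).
\]
By \eqref{eq:past}, the first term is at most $(\kappa-1)\delta$ in absolute value. The second is at most $\kappa\delta$, and the third is at most $2\mu\kappa\delta$. This proves \eqref{eq:main}.

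\subsection*{Proof of Corollary~\ref{c:pred}}
The set $[L,T_0]\cup[t-L,t]$ has at most $T_0+2$ elements, and $\sum_i\delta_i(t)^2$ is at most the sum of $\|g(s)\|^2$ over this set. Square \eqref{eq:main}, sum over $i$, and apply Lemma~\ref{l:arx}.

\subsection*{Proof of Theorem~\ref{th:id}}
Write $t=t_j$, so that $t-p=t_{j-1}\ge T_0$. From \eqref{eq:sys},
\[
\begin{aligned}
y(t)={}&\G U_j+CA^{p-1}x(t-p+1)\\
&+\sum_{k=1}^{p-1}CA^{k-1}w(t-k)+v(t).
\end{aligned}
\]
By Assumption~\ref{as:rand}, all terms except $\G U_j$ are $\F_{t-p}$-measurable. The solutions of \eqref{eq:LP} are $\F_{t-p}$-measurable too, and so are $\Psi_j$ and $\hat y(t)-\Psi_jU_j$. Therefore
\[
e(t)=(\G-\Psi_j)U_j+\eta_j,
\]
with $\eta_j$ measurable with respect to $\F_{t-p}$. The vector $U_j$ is independent of $\F_{t-p}$, with zero mean, identity covariance and $\|U_j\|^2=mp$. The residual $e(t)$ is square integrable by Corollary~\ref{c:pred}. Hence
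\[
\E[e(t)U_j^\top\mid\F_{t-p}]=\G-\Psi_j.
\]
It follows that
\[
\begin{aligned}
Z_j&=\Psi_j+e(t_j)U_j^\top-\G\\
&=e(t_j)U_j^\top-\E[e(t_j)U_j^\top\mid\F_{t_{j-1}}]
\end{aligned}
\]
is a martingale difference sequence for $(\F_{t_j})$, with $\E\|Z_j\|_F^2\le mp\Delta^2$. Since $\hat\G-\G=N^{-1}\sum_jZ_j$, unbiasedness is immediate, and \eqref{eq:mse} follows from the orthogonality of the $Z_j$. Almost sure convergence follows from the strong law for martingales, because $\sum_jj^{-2}\E\|Z_j\|_F^2<\infty$.

In the bounded case, $\|Z_j\|_F\le b_0=2\sqrt{mp}\,\Delta$. By \cite[Thm.~3.5]{Pin}, martingale differences in a Hilbert space with norms at most $b_0$ satisfy
\[
\mathbb P\Big(\Big\|\sum_{j=1}^NZ_j\Big\|\ge\tau\Big)\le2\exp\Big(-\frac{\tau^2}{2Nb_0^2}\Big).
\]
This gives \eqref{eq:hp}.

\subsection*{Proof of Theorem~\ref{th:lower}}
Choose a unit vector $f$ with $\|CA^{k-1}f\|=\|CA^{k-1}\|$, and set $\tau=\sigma/\sqrt{nT}$. Let $B_1$ be obtained by adding $\tau f$ to the first column of $B$. By the chain rule, the Kullback--Leibler divergence between the laws of the input and state trajectories under $B$ and $B_1$ is at most $Tn\tau^2/(2\sigma^2)=1/2$. By Pinsker's inequality, the two laws of the data are within $1/2$ in total variation. The two values of $G_k$ are at distance $\tau\|CA^{k-1}\|$. Under one of the two laws, any estimator therefore errs by at least half of this distance with probability at least $1/4$. The claim follows.

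\subsection*{Proof of Corollary~\ref{c:ss}}
Each block row of $\hat\Hk-\Hk$ or $\hat\Hk'-\Hk'$ is a submatrix of $\hat\G-\G$, so both differences have norm at most $\nu$. Let $M=W_1^\top\Hk W_2$. The smallest singular value of $\hat M$ is at least $s_n-\nu$, and that of $M$ is at least $s_n-2\nu$. Thus both inverses have norm at most $2/s_n$, and
\[
\|\hat M^{-1}-M^{-1}\|\le4\nu/s_n^2.
\]
Write $\Hk=\mathcal O\mathcal R$ and $\Hk'=\mathcal OA\mathcal R$, with the observability and reachability matrices, and set $S=W_1^\top\mathcal O$. Since $M=S\mathcal RW_2$ is invertible, so is $S$, and $\mathcal RW_2M^{-1}=S^{-1}$. Hence the formulas \eqref{eq:HK}, with $\Hk,\Hk',M$ in place of their estimates, return exactly $SAS^{-1}$, $SB$ and $CS^{-1}$. Subtracting and using the bounds above proves the result.

\subsection*{Proof of Theorem~\ref{th:regret}}
The first step is the standard analysis of the forecaster, included for completeness. Let $\Theta_t$ minimize
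\[
\|\Theta\|_F^2+\sum_{s=0}^t\|y(s)-\Theta\xi(s)\|^2,
\]
and let $\Lambda_t$ be the minimum, with $\Theta_{-1}=0$, $\Lambda_{-1}=0$, $V_{-1}=I$. Set $\ell_t=\xi(t)^\top V_t^{-1}\xi(t)\in[0,1)$ and $\bar y(t)=\Theta_{t-1}\xi(t)$. The rank-one update formulas give
\[
\begin{aligned}
\tilde y(t)&=(1-\ell_t)\bar y(t)+\ell_th(t),\\
\Lambda_t-\Lambda_{t-1}&=(1-\ell_t)\|y(t)-\bar y(t)\|^2,\\
\ell_t&\le-\ln(1-\ell_t)=\ln\det V_t-\ln\det V_{t-1}.
\end{aligned}
\]
By convexity of the squared norm and \eqref{eq:hint},
\begin{equation}\label{eq:reg}
\sum_{t=0}^T\|y(t)-\tilde y(t)\|^2\le\Lambda_T+\Delta'^2\ln\det V_T.
\end{equation}

Below, the implied constants depend only on the quantities listed in the theorem. Since $\rho(A)\le1$, we have $\|A^k\|=O((1+k)^{n-1})$. So all inputs and outputs up to time $T$ have norm at most some $Y=O(T^n)$. The dimension of $\xi$ is $O(\ln T)$, and therefore $\ln\det V_T=O(\ln^2T)$.

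Let $\Theta^\circ$ collect the coefficients of \eqref{eq:bench} up to lag $R$. Then $\|\Theta^\circ\|_F^2=O(1)$. Moreover, $\|y^\circ(t)-\Theta^\circ\xi(t)\|=O(Y\gamma^R)$ and $\|y(t)-y^\circ(t)\|=O(Y)$. Since $\gamma^R\le T^{-2n-1}$,
\[
\begin{aligned}
\Lambda_T&\le\sum_{t=0}^T\|y(t)-y^\circ(t)\|^2+O(1+TY^2\gamma^R)\\
&=\sum_{t=0}^T\|y(t)-y^\circ(t)\|^2+O(1).
\end{aligned}
\]
Substitution in \eqref{eq:reg} completes the proof.

\end{document}
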